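# Two tents suffice for the hypergraph Mantel theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chao and Yu proved that the family of all $\lfloor k/2\rfloor$ two-part $k$-uniform tents has Turán density $k!/k^k$. Il'kovič and Yan, and then Ma and Zhu, reduced the number of tents to about $k/e$. We prove that two tents suffice for all large $k$, which is best possible. We also show that a single two-part tent has Turán density $(1+o(1))k!/k^k$, and that for large $k$ the least number of edges in a $k$-graph of Turán density exactly $k!/k^k$ is four.

## 1. Introduction

Write $\pi(\mathcal F)$ for the Turán density of a family $\mathcal F$ of $k$-graphs. Its least positive value is $k!/k^k$.

Let $\lambda=(\lambda_1,\dots,\lambda_m)$ be a partition of $k$ with $m\ge2$. The *tent* $\Delta_\lambda$ has a base edge $E=E_1\sqcup\dots\sqcup E_m$ with $|E_a|=\lambda_a$, an apex $v\notin E$, and $m$ further edges. The $a$-th of these consists of $E_a\cup\{v\}$ and $k-\lambda_a-1$ private vertices. We abbreviate the three-edge tent $\Delta_{(k-j,j)}$ to $\Delta_j$.

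### Previous results

The equality $\pi(\Delta_1)=k!/k^k$ holds for $k=2$ by Mantel's theorem and for $k=3,4$ [FF83, Pi], but it fails in general [FF89]. For arbitrary $k$ the following is known.

- Chao and Yu [CY] proved that $\pi(\{\Delta_1,\dots,\Delta_s\})=k!/k^k$ for $s=\lfloor k/2\rfloor$. Liu [Li] determined the corresponding Turán number for a large number of vertices.
- Il'kovič and Yan [IY] extended both results to $s=\lceil k/e\rceil$, for $k\ge4$.
- Ma and Zhu [MZ] proved the density result for $s=t(k)$, the largest $s$ with $\frac1s+\dots+\frac1k>1$. Thus $t(k)=k/e+O(1)$. They note that this is the limit of the entropy inequalities used in these proofs.
- Ma and Zhu deduce that $\pi(\Delta_\lambda)=k!/k^k$ if each of $1,\dots,t(k)$ is a sum of parts of $\lambda$. Such a tent has at least $\log_2k-O(1)$ edges, and its largest part is at most $(1-1/e)k+O(1)$.

For single three-edge tents there is a general upper bound of Chen, Liu, Yang and Zhu [CLYZ, Theorem 1.1]. It is at least $2^{-k}$, which is exponentially larger than $k!/k^k$.

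### New results

**Theorem 1.** There are absolute constants $c>0$ and $k_0$ such that, for all integers $k\ge k_0$ and $0.34k\le i\le0.44k$:

(a) $\displaystyle \pi(\{\Delta_1,\Delta_i\})=\frac{k!}{k^k}$;

(b) $\displaystyle (1+k^{-k})\frac{k!}{k^k}\le\pi(\Delta_i)\le(1+e^{-ck})\frac{k!}{k^k}$.

Part (a) replaces $k/e+O(1)$ tents by two. Since $0.34<1/e$, it also passes the barrier $t(k)$ for the families $\{\Delta_1,\dots,\Delta_s\}$.

**Corollary 2.** Let $k\ge k_0$. Suppose that $\lambda$ has a part equal to $1$, and that some sum of its parts lies in $[0.34k,0.44k]$. Then $\pi(\Delta_\lambda)=k!/k^k$. This applies to the four-edge tent $\Delta_{(k-i,i-1,1)}$ with $i=\lceil0.34k\rceil$, and to $\Delta_{(q,1,\dots,1)}$ for every $q\le0.66k$.

The numbers two and four are optimal, and $\Delta_1$ cannot be omitted.

**Proposition 3.** Let $k\ge6$. No $k$-graph with at most three edges has Turán density $k!/k^k$. Moreover,
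$$\pi(\{\Delta_2,\dots,\Delta_{\lfloor k/2\rfloor}\})\ge(1+k^{-k})\,k!/k^k .$$

We do not compute $k_0$, and we do not claim that the range of $i$ is optimal.

### Method

Chao and Yu's argument rests on the disjointness of certain neighbourhoods $N(S)$. This can fail when only $\Delta_i$ is forbidden. It still holds for smaller sets $N^*(S,B)$, which use only edges having a large intersection with a reference edge $B$ (Section 3).

The main task is to show that $N^*$ can replace $N$. An intersection theorem for many dense families (Section 4) allows this at a cost of a factor $e^{o(k)}$ (Section 5). An intersection theorem for two nearly extremal families (Section 6) reduces the factor to $1+e^{-\Omega(k)}$ (Section 7). The tent $\Delta_1$ removes the remaining error (Section 8).

## 2. Lagrangians and the lower bounds

We identify a hypergraph with its edge set and write $S+v$ for $S\cup\{v\}$. For weights $y:V\to[0,\infty)$, put
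$$y(U)=\sum_{v\in U}y_v,\qquad y^U=\prod_{v\in U}y_v,\qquad P_H(y)=\sum_{B\in H}y^B .$$
For a nonempty $k$-graph $G$ on $V$, let
$$\phi(G)=\max\{P_G(y):y(V)=k\}.$$
This is $k^k$ times the Lagrangian, and $1\le\phi(G)\le k^k/k!\le e^k$.

Call $G$ *$\mathcal F$-hom-free* if no member of $\mathcal F$ has a homomorphism to $G$. We use the following standard consequence of supersaturation [Ke, Sections 2–3]. If no member of $\mathcal F$ is $k$-partite, then
$$\pi(\mathcal F)=\frac{k!}{k^k}\sup\{\phi(G):G\text{ is }\mathcal F\text{-hom-free}\}.\tag{1}$$

There is a homomorphism $\Delta_\lambda\to G$ exactly when $G$ has an edge $B=B_1\sqcup\dots\sqcup B_m$ with $|B_a|=\lambda_a$, and a vertex $v\notin B$, such that each $B_a+v$ lies in an edge. In particular, no tent is $k$-partite. Also, if $j$ is a sum of parts of $\lambda$, then every $\Delta_\lambda$-hom-free graph is $\Delta_j$-hom-free. So Corollary 2 follows from Theorem 1(a) and (1).

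**Proof of Proposition 3.** Take disjoint sets $E,D$ of sizes $k$ and $k-1$. Let $G_1$ consist of $E$ and the edges $D+v$ for $v\in E$. Weights $1$ on $D$ and $1/k$ on $E$ give $\phi(G_1)\ge1+k^{-k}$.

Let $F$ be a non-$k$-partite $k$-graph with at most three edges and no isolated vertices, and suppose that $F\to G_1$. We claim that $F\cong\Delta_1$.

The graph $G_1\setminus\{E\}$ is $k$-partite, as is every $k$-graph with at most two edges. So $F=\{A,B,C\}$, and exactly one edge, say $C$, maps to $E$. Hence $|C\cap A|,|C\cap B|\le1$. At least $k+1$ vertices of $F$ have degree at least two, since otherwise we could give those vertices distinct colours and extend to a $k$-partition. This forces $|A\cap B|=k-1$ and $C\cap(A\cup B)=A\triangle B$, which proves the claim.

By (1), it remains to show that $\pi(\Delta_1)>k!/k^k$. As in [FF89, CY], we use a packing. Let $G_2$ consist of the $k$-subsets of $\mathbb Z_{2k}$ having a most popular sum. No two edges share $k-1$ vertices, so $G_2$ is $\Delta_1$-hom-free. Uniform weights give $\phi(G_2)\ge\binom{2k}{k}/(k2^{k+1})$, which exceeds $1$ for $k\ge6$. ∎

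## 3. A local form of the Chao–Yu inequality

From now on $k$ is large, $0.34k\le i\le0.44k$, and $G$ is a nonempty $\Delta_i$-hom-free $k$-graph. All asymptotic estimates are uniform in $G$ and $i$.

Put $\phi=\phi(G)$, and fix weights $p$ with $p(V)=k$ and $P_G(p)=\phi$. After deleting vertices of weight zero, we may assume that $p$ is positive.

### The random edge

For a family $\mathcal A$ and a set $S$, let $\mathcal A_S=\{B\setminus S:S\subseteq B\in\mathcal A\}$. We write $\mathcal A_v$ when $S=\{v\}$. A *sublink* is a subfamily of some $G_S$. For a set $S$ contained in an edge, define
$$N(S)=\{v\notin S:G_{S+v}\ne\emptyset\},\qquad r_S(v)=\frac{P_{G_{S+v}}(p)}{P_{G_S}(p)}\quad(v\notin S),$$
and put $r_S(v)=0$ for $v\in S$.

Let $A$ be a random edge with law $\mu(B)=p^B/\phi$. Order it uniformly at random as $a_1,\dots,a_k$. Put
$$S_j=\{a_1,\dots,a_j\},\qquad R_j=r_{S_j}(a_{j+1}).$$
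Write $\mu_S$ for $\mu$ conditioned on containing $S$. Given $a_1,\dots,a_j$, the edge $A$ has law $\mu_{S_j}$, and $a_{j+1}$ equals $v$ with probability $p_vr_{S_j}(v)/(k-j)$.

Sums and products over $j$ run over $0\le j\le k-1$ unless stated otherwise. Telescoping gives $\prod_jR_j=1/\phi$.

Suppose that a set $W_j\subseteq V$ is determined by $a_1,\dots,a_j$. Define
$$\tilde z_j=\frac{p(W_j)}{k-j},\qquad 
Q_j=\begin{cases}1/(\tilde z_jR_j)&\text{if }a_{j+1}\in W_j,\\0&\text{otherwise.}\end{cases}$$
Summing over the possible values of $a_{j+1}$ gives
$$\mathbb E[Q_j\mid a_1,\dots,a_j]\le1.\tag{2}$$

Let $\psi(z)=z-1-\ln z\ge0$ and $\bar\psi=\min(1,\psi)$. Our main estimate is the following.

**Proposition 4.** $\ \ln\phi+\mathbb E\,\bar\psi\big(p(N(S_{k-1}))\big)\le e^{-\Omega(k)}$.

### Local neighbourhoods

Put $t=\lceil k/e\rceil$, and define
$$\theta(j)=\begin{cases}i&\text{if }j<k-t,\\k-i&\text{if }j\ge k-t.\end{cases}$$
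For $S\subseteq B\in G$, let
$$N^*(S,B)=\{v\notin S:\text{ some }C\in G\text{ has }S+v\subseteq C\text{ and }|C\cap B|\ge\theta(|S|)\}.$$
The set $N^*(S,B)$ shrinks as $S$ grows. It equals $N(S)$ if $\theta(|S|)\le|S|$, and in particular if $|S|\ge k-i$. Define
$$z_j=\frac{p(N^*(S_j,A))}{k-j},\qquad 
\Xi=\sum_j(z_j-1+\ln R_j)=\sum_jz_j-k-\ln\phi .$$
Note that $\Xi\ge-2k$ always.

**Lemma 5.** $\mathbb E\,\Xi\le-\ln\phi$.

The first half of the proof localises [CY, Lemma 7.2]. The second half is the packing argument of [MZ].

*Proof.* Fix $B\in G$ and disjoint sets $T,T'\subseteq B$ with $|T|\le t$. We claim that $N^*(B\setminus T,B)$ and $N^*(B\setminus T',B)$ are disjoint.

A common vertex $v$ would lie outside $B$. There would be edges $C\supseteq(B\setminus T)+v$ and $C'\supseteq(B\setminus T')+v$ with $|B\setminus C|\le i\le|B\cap C'|$. Since $B\setminus C\subseteq T\subseteq B\cap C'$, there is an $i$-set $I$ with $B\setminus C\subseteq I\subseteq B\cap C'$. Then $I+v\subseteq C'$ and $(B\setminus I)+v\subseteq C$. This gives $\Delta_i\to G$, a contradiction.

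Let $y_a$ be the average of $p(N^*(B\setminus T,B))$ over the $a$-subsets $T$ of $B$. The claim and monotonicity give
$$y_a+y_b\le y_{a+b}\qquad(a\le t,\ a+b\le k).$$

Take $k!$ bins of capacity $k$, and $k!/a$ items of size $a$ for each $1\le a\le k$. Since $\sum_{a=t+1}^k1/a\le\ln(k/t)\le1$, the items larger than $t$ can be placed in different bins. Insert the other items in decreasing order of size. When an item of size $a$ is to be inserted, the total free space equals the total size of the unplaced items. This exceeds $(a-1)k!$, so some bin has room.

At the end every bin is full and has at most one item larger than $t$. So the values $y_a$ of the items in any bin sum to at most $y_k$. Averaging over the bins gives $\sum_{a=1}^ky_a/a\le y_k\le k$. The left side is $\mathbb E[\sum_jz_j\mid A=B]$. ∎

It remains to bound $\mathbb E\,\Xi$ from below.

## 4. Intersections among many dense sublinks

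The optimality of $p$ yields the next inequality. It is a form of entropic independence in the sense of [AJKPV].

**Lemma 6.** Let $H\subseteq G_S$ be nonempty and $n$-uniform with $n\ge1$. Let $y$ be positive weights, and put $\rho_v=P_{H_v}(y)/P_H(y)$. Then, with $0\ln0=0$,
$$\sum_vy_v\rho_v=n,\qquad\sum_vy_v\rho_v\ln\rho_v\le\ln\frac{\phi}{P_H(y)}.$$

*Proof.* Choose $B\in H$ with probability proportional to $y^B$. Then $\Pr(v\in B)=y_v\rho_v$, which gives the identity. The weights equal to $1$ on $S$ and to $y_v\rho_v$ elsewhere have total $k$. By the definition of $\phi$ and Jensen's inequality,
$$\phi\ge P_H(y\rho)=P_H(y)\,\mathbb E\rho^B\ge P_H(y)\exp\Big(\sum_vy_v\rho_v\ln\rho_v\Big).\qquad∎$$

The next proof combines random weighting, in the spirit of Barvinok and Samorodnitsky [BS], with the Cauchy–Schwarz argument behind the Johnson bound.

**Lemma 7.** Let $y$ be positive weights with $y(V)=\sigma$. Let $H^1,\dots,H^L$ be $n$-uniform sublinks with $L\ge2$ and $P_{H^l}(y)\ge\phi$ for all $l$. Then there are $l\ne l'$, $B\in H^l$ and $B'\in H^{l'}$ with
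$$|B\cap B'|\ge\frac{4n^2}{9\sigma}-\frac nL .$$

*Proof.* Let $\zeta=2+\Gamma$, where $\Gamma$ has density $xe^{-x}$ on $(0,\infty)$. Then $\mathbb E\zeta^2=18$, and
$$\mathbb E(\zeta-2+\ln\rho)_+\ge\rho(2-\ln\rho)\qquad(\rho>0).\tag{3}$$
For $\rho\le1$, direct integration gives equality in (3). For $\rho=e^s\ge1$, it reads $2+s\ge e^s(2-s)$. This holds at $s=0$, and the difference of the two sides has derivative $1-e^s(1-s)\ge0$.

Let $w_1,w_2,\dots$ be vertices with law $y/\sigma$, and let $\zeta_1,\zeta_2,\dots$ be copies of $\zeta$, all independent. Put $\beta=\sigma/(\sigma+1)$ and
$$u_v=\sup\{\beta^m\zeta_m:w_m=v\},$$
where $\sup\emptyset=0$. Then
$$\mathbb E\|u\|_2^2\le\frac{18\beta^2}{1-\beta^2}=\frac{18\sigma^2}{2\sigma+1}\le9\sigma.\tag{4}$$

For a nonempty sublink $H$, let $M(H)=\mathbb E\max_{B\in H}u(B)$. We show by induction on its uniformity $n$ that
$$M(H)\ge2n+\ln\big(P_H(y)/\phi\big).\tag{5}$$
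For $n=0$ this holds because $\phi\ge1$.

Let $n\ge1$. Define $u'$ in the same way as $u$, from the shifted sequence $(w_{m+1},\zeta_{m+1})_{m\ge1}$. Then $u\ge\beta u'$ and $u_{w_1}\ge\beta\zeta_1$. Conditioning on $(w_1,\zeta_1)$ gives
$$M(H)\ge\beta\,\mathbb E\max\{M(H),\ \zeta_1+M(H_{w_1})\},$$
where the second entry is omitted if $H_{w_1}$ is empty. Since $(1-\beta)/\beta=1/\sigma$, this rearranges to
$$M(H)\ge\sum_{v:H_v\ne\emptyset}y_v\,\mathbb E\big(\zeta+M(H_v)-M(H)\big)_+ .$$
Suppose that (5) fails for $H$. By induction, $M(H_v)-M(H)\ge\ln\rho_v-2$, with $\rho_v$ as in Lemma 6. Then (3) and Lemma 6 give
$$M(H)\ge\sum_vy_v\rho_v(2-\ln\rho_v)\ge2n+\ln\big(P_H(y)/\phi\big).$$
This is a contradiction, so (5) holds.

Now let $B^l\in H^l$ maximise $u(B^l)$, and put $g=\frac1L\sum_l\mathbf 1_{B^l}$. By (5), $\mathbb E\langle g,u\rangle\ge2n$. By (4) and Cauchy–Schwarz, $\mathbb E\|g\|_2^2\ge4n^2/(9\sigma)$. Finally, $\|g\|_2^2\le n/L+\max_{l\ne l'}|B^l\cap B^{l'}|$. ∎

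Put $\tau_n=\phi e^{-k}k^n/n!$. Call an $n$-uniform sublink $H$ *heavy* if $P_H(p)\ge e^{-\eta k}\tau_n$, where $\eta$ is the constant in the next lemma.

**Lemma 8.** There are absolute constants $\eta>0$ and $L$ with the following property. Let $0\le j<k-i$. In any list of $L$ heavy $(k-j-1)$-uniform sublinks, two entries have members sharing at least $\theta(j)-j$ vertices.

*Proof.* Put $n=k-j-1$ and $x=n/k\in[0.34,1]$. Let $y=(\sigma/k)p$, where
$$\sigma=\big(n!\,e^{(1+\eta)k}\big)^{1/n}=(1+o(1))\,n\,e^{(1+\eta)/x-1}.$$
Every heavy $n$-uniform sublink $H$ has $P_H(y)\ge\phi$. So Lemma 7 gives members $B,B'$ with
$$\frac{j+|B\cap B'|}{k}\ge f(x)-O(\eta)-\frac1L-o(1),\qquad\text{where } f(x)=1-x+\frac49xe^{1-1/x}.$$
On $(0,1]$ we have $f'(x)=-1+\frac49(1+1/x)e^{1-1/x}\le-\frac19$, so $f$ is decreasing.

If $j<k-t$, then $f(x)\ge f(1)=\frac49>0.44\ge\theta(j)/k$.

If $j\ge k-t$, then $x\le1/e$, and
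$$f(x)\ge1-\tfrac1e+\tfrac49e^{-e}>0.661>0.66\ge\theta(j)/k .$$
It suffices to take $\eta$ small and $L$ large. ∎

## 5. A first lower bound for $\Xi$

The set $N^*(S,B)$ depends on all of $B$. We show that it can be replaced by one of polynomially many sets that depend only on $S$. The argument is of container type, as in [KW].

Put $K=k^{2L}$. Say that $W\subseteq V$ *captures* $(S,B)$ if
$$B\setminus S\subseteq W\qquad\text{and}\qquad p(W\setminus N^*(S,B))\le1.$$

**Lemma 9.** Let $j<k-i$. We can assign sets $W(S,1),\dots,W(S,K)$ to each $j$-set $S$ so that, with probability $1-e^{-\Omega(k)}$, one of the sets assigned to $S_j$ captures $(S_j,A)$.

*Proof.* Fix a $j$-set $S$ contained in an edge. For a family $\mathcal A$ of edges containing $S$, let
$$W(\mathcal A)=\{v\notin S:\mathcal A_{S+v}\text{ is heavy}\},\qquad 
\mathcal A^v=\{B\in\mathcal A:v\notin N^*(S,B)\}.$$

We build a rooted tree of families. The root consists of all edges containing $S$. At a node $\mathcal A$, sample $k^2$ independent vertices with law $p/k$, and create a child $\mathcal A^v$ for each sampled $v\in W(\mathcal A)$.

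Call $B\in\mathcal A$ *lost* at this node if $p(W(\mathcal A)\setminus N^*(S,B))>1$ but $B$ lies in no child. Each $B$ is lost with probability at most $(1-1/k)^{k^2}\le e^{-k}$. Fix the samples so that the lost edges have $\mu_S$-measure at most $e^{-k}$.

The tree has depth less than $L$. Indeed, suppose that $\mathcal A^{(0)}\supseteq\dots\supseteq\mathcal A^{(L)}$ is a path whose $l$-th step uses the vertex $v_l$. The $L$ sublinks $\mathcal A^{(l-1)}_{S+v_l}$ are heavy. Lemma 8 gives indices $l<l'$, an edge $C\supseteq S+v_l$, and an edge $B\in\mathcal A^{(l'-1)}$ with $|B\cap C|\ge\theta(j)$. Thus $v_l\in N^*(S,B)$, which contradicts $B\in\mathcal A^{(l)}$.

So the tree has at most $K$ nodes. Assign their sets $W(\mathcal A)$ to $S$, with repetitions if necessary.

An edge $B\supseteq S$ lies in some node $\mathcal A$ but in none of its children. If $W(\mathcal A)$ does not capture $(S,B)$, then either $B$ is lost there, or $B\setminus S$ has a vertex outside $W(\mathcal A)$.

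The edges of the first kind have $\mu_S$-measure at most $Ke^{-k}$. By the definition of $W(\mathcal A)$, the sum of $p^{B\setminus S}$ over the edges of the second kind is at most
$$h:=Kke^{-\eta k}\tau_{k-j-1}\le Kke^{-\eta k}\tau_{k-j}.$$
Since $\sum_{|S|=j}p^S\le k^j/j!$, the probability that $A$ is of the second kind for $S_j$ is at most
$$\frac{k^j}{j!}\cdot\frac{h}{\phi\binom kj}\le\frac{h}{\tau_{k-j}}\le Kke^{-\eta k}.\qquad∎$$

Let $\ell(R)=\min(1,|\ln R|)$, and put
$$Y=\frac1{20}\sum_j\ell(R_j)^2,\qquad Y'=\sum_{k/2\le j<k-t}\psi(z_j).$$

**Lemma 10.** For each fixed $\xi>0$, with probability $1-e^{-\Omega(k)}$,
$$\Xi\ge\max(Y,Y')-3\xi k .$$

*Proof.* Let $d=\lceil\sqrt k\rceil$ and $j^-=d\lfloor j/d\rfloor$. For each sequence $\iota=(\iota_0,\dots,\iota_{d-1})\in\{1,\dots,K\}^d$, define
$$W_j=\begin{cases}N(S_j)&\text{if }\theta(j)\le j,\\W(S_{j^-},\iota_{\lfloor j/d\rfloor})&\text{otherwise.}\end{cases}$$
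The second case occurs only when $j<k-i$.

Define $\tilde z_j$ and $Q_j$ from these sets as in (2). For fixed $\iota$, (2) gives $\mathbb E\prod_j\frac{1+Q_j}2\le1$. There are $K^d=e^{o(k)}$ sequences. By Markov's inequality, with probability $1-e^{-\Omega(k)}$ every sequence satisfies
$$\sum_j\ln\frac{1+Q_j}2\le\xi k.\tag{6}$$
By Lemma 9, with probability $1-e^{-\Omega(k)}$ there is a sequence for which $W_j$ captures $(S_{j^-},A)$ whenever $\theta(j)>j$.

Assume that both events hold, and use this sequence. Then $a_{j+1}\in W_j$ for all $j$. If $\theta(j)\le j$, then $\tilde z_j=z_j$. For the other indices we have $k-j>k/3$. The numbers $m_j=p(N^*(S_j,A))$ are nonincreasing and lie in $[0,k]$. Hence
$$\sum_j(\tilde z_j-z_j)\le\frac3k\sum_j(m_{j^-}-m_j+1)\le3(d+1).\tag{7}$$

For $z,R>0$ we have the identity
$$z-1+\ln R+2\ln\frac{1+1/(zR)}2=\psi(z)+2\ln\cosh\frac{\ln(zR)}2.\tag{8}$$
The right side is at least $\psi(z)$. It is also at least $\ell(R)^2/20$. To see this, note that one of $|\ln z|$ and $|\ln(zR)|$ is at least $\ell(R)/2$. Both $\psi(e^s)$ and $2\ln\cosh(s/2)$ are convex, vanish at $0$, and are at least $s^2/5$ for $|s|\le1/2$.

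Sum (8) over $j$ with $(z,R)=(\tilde z_j,R_j)$. Since $\tilde z_j=z_j$ for $k/2\le j<k-t$, (6) and (7) give
$$\Xi\ge\max(Y,Y')-2\xi k-3(d+1).\qquad∎$$

## 6. Intersections between two flat families

Let $\delta\in(0,1/10)$ be a small absolute constant, fixed by the next lemma. For $S\subseteq B\in G$ with $|S|=j$, call the pair $(S,B)$ *flat* if
$$\mathbb E\Big[\sum_{l=j}^{k-1}\ell(R_l)^2\ \Big|\ S_j=S,\ A=B\Big]\le\delta k .$$
A family $\mathcal B$ of edges containing $S$ is *flat over $S$* if $\mu_S(\mathcal B)\ge e^{-\delta k}$ and $(S,B)$ is flat for every $B\in\mathcal B$.

**Lemma 11.** The following holds if $\delta$ is small enough. Let $|S|=j<k-i$ and $v\in N(S)$. Let $\mathcal B$ be flat over $S$, and let $\mathcal B'$ be flat over $S+v$. Then some $B\in\mathcal B$ and $C\in\mathcal B'$ satisfy
$$|B\cap C|\ge k-\frac{p(N(S))}2-\frac k{200}.$$

*Proof.* Write $\delta=\omega^{18}$. All implied constants below are absolute. We couple two random edges one vertex at a time, as in Marton's method [Ma].

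*Step 1: the next vertex has law nearly proportional to $p$ on a set.* Let $(T_l)_{j\le l\le k}$ be the process $(S_l)$ conditioned on $S_j=S$ and $A\in\mathcal B$. It is a Markov chain. Put
$$q_l(w)=\Pr(w\in T_k\setminus T_l\mid T_l).$$
The next vertex has law $q_l/(k-l)$. The remaining vertices are uniformly ordered, so
$$\mathbb E[q_{l+d}\mid T_l]=\frac{k-l-d}{k-l}\,q_l\qquad(0\le d\le k-l).\tag{9}$$

Conditioning on $A\in\mathcal B$ has relative entropy $\ln(1/\mu_S(\mathcal B))\le\delta k$. By the chain rule, this equals the sum over $l$ of the expected relative entropies of $q_l/(k-l)$ with respect to $p\,r_{T_l}/(k-l)$. Pinsker's inequality and Cauchy–Schwarz give
$$\sum_{l=j}^{k-1}\mathbb E\|q_l-p\,r_{T_l}\|_1\le\sqrt{2\delta}\,k^2 .$$

Let $U_l=\{w\in N(T_l):|\ln r_{T_l}(w)|\le\omega^6\}$, which is a subset of $N(S)$. Flatness and Markov's inequality give
$$\sum_{l=j}^{k-1}\mathbb E\,q_l(V\setminus U_l)\le k\cdot\omega^{-12}\delta k=\omega^6k^2 .$$
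On $U_l$ we have $|r_{T_l}-1|\le2\omega^6$. These estimates together give
$$\sum_{l=j}^{k-1}\mathbb E\|q_l-p\mathbf 1_{U_l}\|_1\le5\omega^6k^2 .$$

Define $T'_l,q'_l,U'_l$ for $l\ge j+1$ in the same way from $\mathcal B'$ and $S+v$. Again $U'_l\subseteq N(S)$. For $j<l<k$, put
$$\varepsilon_l=\mathbb E\|q_l-p\mathbf 1_{U_l}\|_1+\mathbb E\|q'_l-p\mathbf 1_{U'_l}\|_1 .$$
Then $\sum_l\varepsilon_l\le10\omega^6k^2$.

*Step 2: the coupling.* Run the first chain alone until time $j+1$. After that, couple the two next vertices maximally at each step. Each chain keeps its transition probabilities given the joint past, so (9) remains valid for both chains given the joint past.

Put $c_l=\mathbb E\,p(U_l\cap U'_l)$. The vertices added to $T_l$ and $T'_l$ coincide with probability
$$\frac{\mathbb E\sum_w\min(q_l(w),q'_l(w))}{k-l}\ge\frac{c_l-\varepsilon_l}{k-l}.\tag{10}$$

*Step 3: the sets $U_l$ and $U'_l$ keep overlapping.* Both sets lie in $N(S)$, and $q_l(V)=q'_l(V)=k-l$. Hence
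$$c_l\ge2(k-l)-p(N(S))-\varepsilon_l.\tag{11}$$

Let $d=\lceil\omega^4k\rceil$, and suppose that $j<m$ and $m+d\le k-\omega k$. Put $I=U_m\cap U'_m$ and $\alpha=(k-m-d)/(k-m)$. We have
$$p(U_{m+d}\cap U'_{m+d})\ge p(I\cap U_{m+d})+p(I\cap U'_{m+d})-p(I).$$
Taking expectations and using (9),
$$c_{m+d}\ge\alpha\,\mathbb E\big[q_m(I)+q'_m(I)\big]-\varepsilon_{m+d}-c_m\ge(2\alpha-1)c_m-\varepsilon_m-\varepsilon_{m+d}.$$
Now $2\alpha-1=\alpha^2-(1-\alpha)^2$, while $1-\alpha=O(\omega^3)$ and $c_m\le k$. Therefore
$$c_{m+d}\ge\alpha^2c_m-O(\omega^6k)-\varepsilon_m-\varepsilon_{m+d}.\tag{12}$$

Put $n=k-j>k/3$ and $D=2n-p(N(S))$, so that $|D|\le2k$. Let $\bar\varepsilon_l$ be the sum of the $\varepsilon_m$ with $m\equiv l\pmod d$. Then
$$\sum_{j<l<k}\bar\varepsilon_l\le(k/d+1)\cdot10\omega^6k^2=O(\omega^2k^2).$$

Given $j<l\le k-\omega k$, choose $l_0\in(j,j+d]$ with $l_0\equiv l\pmod d$. Iterate (12) from $l_0$ to $l$, which takes at most $\omega^{-4}$ steps. The factors $\alpha^2$ multiply to $\big(\frac{k-l}{k-l_0}\big)^2\ge\big(\frac{k-l}n\big)^2$. Since $c_{l_0}\ge0$, we may use the smaller factor, and then apply (11) at $l_0$. This gives
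$$c_l-\varepsilon_l\ge\Big(\frac{k-l}n\Big)^2D-O(\omega^2k)-4\bar\varepsilon_l .$$

Coincidences at different steps give different vertices of $(T_k\cap T'_k)\setminus S$. Summing (10) over $j<l\le k-\omega k$, we obtain
$$\mathbb E|T_k\cap T'_k|\ge j+\frac D{n^2}\sum_{j<l\le k-\omega k}(k-l)-O(\omega k)\ge j+\frac D2-O(\omega k).$$
Finally, $j+D/2=k-p(N(S))/2$, and $T_k\in\mathcal B$, $T'_k\in\mathcal B'$. Taking $\omega$ small completes the proof. ∎

## 7. Proof of Proposition 4

Define two events:

- $\mathcal D_1$: some pair $(S_j,A)$ is not flat.
- $\mathcal D_2$: $p(N(S_{k-t}))>2k/3$.

Put $\mathcal D=\mathcal D_1\cup\mathcal D_2$. We estimate the contributions of $\mathcal D$ and $\mathcal D^c$ to $\mathbb E\,\Xi$ separately.

### The contribution of $\mathcal D$

The event that $j$ is the first index with $(S_j,A)$ not flat is determined by $A,a_1,\dots,a_j$. Given these, the rest of $A$ is uniformly ordered. By the definition of flatness,
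$$\mathbb E[Y\mathbf 1_{\mathcal D_1}]\ge\frac{\delta k}{20}\Pr(\mathcal D_1).$$

On $\mathcal D_2$, every $j$ with $k/2\le j<k-t$ has $z_j=p(N(S_j))/(k-j)\ge4/3$. Thus
$$Y'\ge0.13k\,\psi(4/3)\ge\frac k{200}\ge\frac{\delta k}{20}.$$

So $X=\frac12Y+\frac{\delta k}{40}\mathbf 1_{\mathcal D_2}$ satisfies
$$X\le\max(Y,Y'),\qquad X\le k,\qquad\mathbb E[X\mathbf 1_{\mathcal D}]\ge\frac{\delta k}{40}\Pr(\mathcal D).$$
Apply Lemma 10 with $\xi=\delta/200$, and use $\Xi\ge-2k$ on its exceptional event. This gives
$$\mathbb E[\Xi\mathbf 1_{\mathcal D}]\ge\frac{\delta k}{100}\Pr(\mathcal D)-e^{-\Omega(k)}.\tag{13}$$

### The contribution of $\mathcal D^c$

Let $N'(S)$ be the set of $v\in N(S)$ for which
$$\mu_{S+v}\{B:(S+v,B)\text{ is flat}\}\ge e^{-\delta k}.$$
Let $\mathcal H$ be the event that $\mathcal D^c$ holds and $a_{j+1}\in N'(S_j)$ for all $j$. Conditioning on $a_1,\dots,a_{j+1}$ for each $j$ gives
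$$\Pr(\mathcal D^c\setminus\mathcal H)\le ke^{-\delta k}.\tag{14}$$

Let $|S|=j<k$, and suppose that $j<k-t$ or $p(N(S))\le2k/3$. On $\mathcal D^c$, every $S_j$ with $j<k$ has this property. We claim that each $v\in N'(S)$ satisfies
$$\mu_S\{B:(S,B)\text{ is flat and }v\notin N^*(S,B)\}<e^{-\delta k}.\tag{15}$$

If $\theta(j)\le j$, the family in (15) is empty. Otherwise $j<k-i$. If (15) failed, that family would be flat over $S$. Since $v\in N'(S)$, there is also a flat family over $S+v$. Lemma 11 then gives an edge $B$ in the family (15) and an edge $C\supseteq S+v$ with
$$|B\cap C|\ge\begin{cases}k/2-k/200\ge i&\text{if }j<k-t,\\2k/3-k/200\ge k-i&\text{if }j\ge k-t.\end{cases}$$
Hence $v\in N^*(S,B)$. This contradiction proves (15).

Now define $\tilde z_j$ and $Q_j$ as in (2), this time with $W_j=N'(S_j)$. Put $Q=\prod_jQ_j$, so that $\mathbb EQ\le1$. Summing (15) over $v$ with weights $p_v$ gives
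$$\mathbb E\Big[\mathbf 1_{\mathcal D^c}\sum_j(\tilde z_j-z_j)_+\Big]\le k^2e^{-\delta k}.\tag{16}$$

Every pair $(B,B)$ is flat, so $\tilde z_{k-1}=p(N(S_{k-1}))=z_{k-1}$. On $\mathcal H$ we therefore have
$$\sum_j(\tilde z_j-1+\ln R_j)=\sum_j\psi(\tilde z_j)-\ln Q\ge\bar\psi(z_{k-1})+1-Q .$$
Together with (14), (16), $\Xi\ge-2k$ and $0\le\bar\psi\le1$, this yields
$$\begin{aligned}\mathbb E[\Xi\mathbf 1_{\mathcal D^c}]&\ge\mathbb E\big[\mathbf 1_{\mathcal H}(\bar\psi(z_{k-1})+1-Q)\big]-3k^2e^{-\delta k}\\&\ge\mathbb E\,\bar\psi(z_{k-1})-2\Pr(\mathcal D)-e^{-\Omega(k)}.\end{aligned}\tag{17}$$

Add (13) and (17). Since $\delta k/100\ge2$ for large $k$, the terms involving $\Pr(\mathcal D)$ have nonnegative sum. By Lemma 5,
$$-\ln\phi\ge\mathbb E\,\Xi\ge\mathbb E\,\bar\psi(z_{k-1})-e^{-\Omega(k)}.$$
This proves Proposition 4. ∎

## 8. Proof of Theorem 1

**Part (b).** Proposition 4 gives $\phi(G)\le1+e^{-\Omega(k)}$ for every nonempty $\Delta_i$-hom-free $G$. The upper bound follows from (1). The lower bound follows from Proposition 3.

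**Part (a).** Let $G$ be nonempty and $\{\Delta_1,\Delta_i\}$-hom-free. By (1), it suffices to show that $\phi(G)=1$.

Choose an optimal $p$ with minimal support, and restrict $G$ to this support. We use two standard facts [FR].

- Every pair of vertices lies in an edge. Otherwise $P_G$ is affine under transfers of weight between the two vertices, and we could shrink the support.
- Every vertex $v$ has $P_{G_v}(p)=\phi$. These partial derivatives are all equal at the optimum, and $\sum_vp_vP_{G_v}(p)=k\phi$.

No two edges share $k-1$ vertices. Indeed, distinct edges $S+u$ and $S+v$, together with an edge containing $u$ and $v$, would give $\Delta_1\to G$. Therefore $N(S_{k-1})=\{a_k\}$, and Proposition 4 gives
$$\mathbb E\sum_{v\in A}\bar\psi(p_v)\le ke^{-\Omega(k)}.$$
So some edge $B$ has $|p_v-1|\le k^{-4}$ for all $v\in B$. In particular, $p(V\setminus B)\le k^{-3}$.

Suppose that there is a vertex $v\notin B$. Every edge through $v$ has at least one further vertex outside $B$, since it cannot share $k-1$ vertices with $B$. Grouping these edges by the number $m$ of such further vertices gives
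$$1\le\phi=P_{G_v}(p)\le(1+k^{-4})^k\sum_{m\ge1}\binom k{m+1}k^{-3m}=O(1/k).$$
This is false for large $k$. Hence $V=B$, the graph $G$ is a single edge, and $\phi=1$. ∎

## References

[AJKPV] N. Anari, V. Jain, F. Koehler, H. T. Pham and T.-D. Vuong, Entropic independence: optimal mixing of down-up random walks, *Proc. STOC 2022*.

[BS] A. Barvinok and A. Samorodnitsky, Random weighting, asymptotic counting, and inverse isoperimetry, *Israel J. Math.* 158 (2007).

[CLYZ] Y. Chen, X. Liu, N. Yang and T. Zhu, Upper bounds on Turán densities via extremal set theory, arXiv:2606.02135.

[CY] T.-W. Chao and H.-H. H. Yu, When entropy meets Turán: new proofs and hypergraph Turán results, arXiv:2412.08075.

[FF83] P. Frankl and Z. Füredi, A new generalization of the Erdős–Ko–Rado theorem, *Combinatorica* 3 (1983), 341–349.

[FF89] P. Frankl and Z. Füredi, Extremal problems whose solutions are the blowups of the small Witt-designs, *J. Combin. Theory Ser. A* 52 (1989), 129–147.

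[FR] P. Frankl and V. Rödl, Hypergraphs do not jump, *Combinatorica* 4 (1984), 149–159.

[IY] D. Il'kovič and J. Yan, An improved hypergraph Mantel's theorem, arXiv:2503.14474.

[Ke] P. Keevash, Hypergraph Turán problems, *Surveys in Combinatorics 2011*, 83–140.

[KW] D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, *Discrete Math.* 41 (1982).

[Li] X. Liu, On a hypergraph Mantel theorem, arXiv:2501.19229.

[Ma] K. Marton, A simple proof of the blowing-up lemma, *IEEE Trans. Inform. Theory* 32 (1986).

[MZ] J. Ma and T. Zhu, A note on hypergraph extensions of Mantel's theorem, arXiv:2505.11373.

[Pi] O. Pikhurko, An exact Turán result for the generalized triangle, *Combinatorica* 28 (2008), 187–208.
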